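\documentclass{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[breaklinks,colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm-dec}{Theorem \ref{thm:dec}}
\newtheorem*{thm-proj}{Theorem \ref{thm:proj}}
\newtheorem*{thm-main}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\coH}{\mathsf{H}}
\newcommand{\cO}{\mathcal{O}}
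\newcommand{\LF}{\mathcal{L}_{\mathcal{F}}}
\newcommand{\Ltd}{\mathcal{L}_{\mathrm{td}}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}

\newcommand{\thmdec}{
Let $\D_1,\ldots,\D_r$ be effective ample divisors on a projective variety $\X$, in general position up to order $p+3$, and let $0\ne\lambda\in\wedge^pW$. Then $\omega_\lambda$ is integrable if and only if $\lambda=w_1\wedge\cdots\wedge w_p$ for some $w_1,\ldots,w_p\in W$. Moreover, the scheme of integrable forms in $\PP(\wedge^pW)$ is the reduced Grassmannian $\Gr(p,W)$.
}

\newcommand{\thmproj}{
Let $1\le p\le n-1$, and let $\D\subset\PP^n$ be a simple normal crossings divisor with $r\ge p+1$ components, of degrees $d_1,\ldots,d_r$. The following are equivalent:
\begin{enumerate}
\item Every integrable logarithmic $p$-form with poles on $\D$ is totally decomposable.
\item $\LF(d_1,\ldots,d_r;n-p,n)=\Ltd(d_1,\ldots,d_r;n-p,n)$.
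\item We have $p\le n-2$, or $p=1$, or $r\le p+2$.
\end{enumerate}
}

\newcommand{\thmmain}{
Let $\D_1,\ldots,\D_r$ be effective ample divisors on a projective variety $\X$, in general position up to order $c+3$. Let $N$ be the space of rational one-forms annihilating a distribution of codimension $c$, and let $H=\{w\in W\mid\omega_w\in N\}$. Then $\dim H\le c$, and for all $p\le c$ and $\lambda\in\wedge^pW$ we have
\[
\omega_\lambda\in\wedge^pN\quad\Longleftrightarrow\quad\lambda\in\wedge^pH.
\]
}

\begin{document}

\title{Decomposable logarithmic forms and foliations of higher codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a logarithmic $p$-form on $\PP^n$ with simple normal crossings poles is a wedge product of logarithmic one-forms whenever it defines a foliation of codimension $p\le n-2$. This settles two problems of Cerveau and Lins Neto. For forms with constant coefficients, the result holds on any projective variety with ample polar divisors, and requires neither smoothness nor transversality: it suffices that any $p+3$ of the divisors meet properly, and this number is optimal. We deduce it from a stronger statement, that the logarithmic forms annihilated by a distribution are generated in degree one. We give applications to invariant hypersurfaces of maximal degree and to Casimir functions on Poisson Fano manifolds.
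\end{abstract}

\tableofcontents

\section{Introduction}

Logarithmic one-forms are among the oldest sources of holomorphic foliations, and they account for many of the known components of the spaces of foliations. Calvo-Andrade~\cite{CA} proved that, for $n\ge3$ and any choice of degrees of the polar hypersurfaces, they fill out an irreducible component of the space of codimension-one foliations on $\PP^n$. Cukierman, Gargiulo Acea and Massri~\cite{CGM} later showed that these components are generically reduced.

The theory in higher codimension was developed by Cerveau--Lins Neto~\cite{CLN} and Gargiulo Acea~\cite{GA}; see also~\cite{MQ}. Suppose that homogeneous polynomials $f_1,\ldots,f_r$ of degrees $d_1,\ldots,d_r$ define the components of a simple normal crossings divisor in $\PP^n$. For $p<n$, every logarithmic $p$-form with these poles can be written as
\begin{equation}\label{eqn:form}
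\sum_{i_1<\cdots<i_p}\lambda_{i_1\cdots i_p}\,\frac{\dd f_{i_1}}{f_{i_1}}\wedge\cdots\wedge\frac{\dd f_{i_p}}{f_{i_p}}
\end{equation}
for a constant alternating tensor $\lambda$. Being closed, a nonzero form of this kind defines a foliation of codimension $p$ exactly when its value at a general point is decomposable. It is then called \defn{integrable}. The evident examples are the wedge products of $p$ logarithmic one-forms, which are called \defn{totally decomposable}. Their foliations are intersections of $p$ foliations of codimension one.

Cerveau and Lins Neto asked when these are the only examples. The question comes in two versions. The first concerns forms with a fixed polar divisor~\cite[Problem 1]{CLN}. The second asks when the set $\LF(d_1,\ldots,d_r;n-p,n)$ of logarithmic foliations with given polar degrees equals the subset $\Ltd(d_1,\ldots,d_r;n-p,n)$ defined by totally decomposable forms~\cite[Problem 2]{CLN}. For normal crossings poles, they proved that integrable forms are totally decomposable if $p=2$ or $r\le p+2$; the case $p=2$ was also obtained in~\cite{GA}. For $3\le p\le n-2$ and larger $r$, they showed that the totally decomposable forms make up one irreducible component of the variety of integrable forms~\cite[Theorem 2]{CLN}, leaving open the existence of others.

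In this paper we show that there are no others. The difficulty is that at most $n$ polar components pass through any point, so the residues at a point detect only those Pl\"ucker relations for $\lambda$ that involve at most $n$ indices. For $p\ge3$, these need not force $\lambda$ to be decomposable (Example~\ref{ex:corners}). Our argument works on any projective variety, and uses only the dimensions of the intersections of the polar divisors.

\begin{definition}
Effective ample divisors $\D_1,\ldots,\D_r$ on a projective variety $\X$ of dimension $n$ are \defn{in general position up to order $m$} if
\[
\dim\bigcap_{j\in J}\D_j\le n-|J|
\]
for every nonempty $J\subset\{1,\ldots,r\}$ with $|J|\le m$, where $\dim\varnothing=-1$.
\end{definition}

On $\PP^n$, this says that any collection of at most $m$ of the $f_i$ is a regular sequence. The components of a simple normal crossings divisor satisfy the condition with $m=n+1$, but in general the divisors may be singular or tangent to one another.

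The linear equivalences among the $\D_i$ span a subspace $W\subset\CC^r$, and each $\lambda\in\wedge^pW$ determines a closed rational $p$-form $\omega_\lambda$ on $\X$, generalizing~\eqref{eqn:form}. We prove:
\begin{thm-dec}
\thmdec
\end{thm-dec}
For every $p\ge2$, the statement becomes false if $p+3$ is replaced by $p+2$ (Example~\ref{ex:sharp}). In the normal crossings setting of~\cite{CLN}, the theorem leads to a complete answer to both problems:
\begin{thm-proj}
\thmproj
\end{thm-proj}
Since the closure of $\Ltd$ is a component of the space of foliations when the leaves have dimension at least two (by \cite[Theorem 5]{CLN}, and by \cite{CPV} for $r=p+1$), we obtain:
\begin{corollary}
If $1\le p\le n-2$ and $r\ge p+1$, the closure of $\LF(d_1,\ldots,d_r;n-p,n)$ is a single irreducible component of the space of foliations on $\PP^n$.
\end{corollary}

Theorem~\ref{thm:dec} is the extreme case $p=c$ of a result on arbitrary distributions, which need not be integrable or defined by a logarithmic form. It says that the forms $\omega_\lambda$ annihilated by the distribution constitute an exterior algebra on generators of degree one:
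\begin{thm-main}
\thmmain
\end{thm-main}
We prove it in Section~\ref{sec:main} by passing to one polar divisor at a time. This operation does not preserve the hypothesis $\omega_\lambda\in\wedge^pN$, and the main point is to find a weaker hypothesis that it does preserve. In Section~\ref{sec:app}, we apply the results to distributions with an invariant hypersurface of maximal degree, and to Poisson structures tangent to an anticanonical divisor.

The underlying tools are classical. Iterated residues are used as in Deligne~\cite{Del}. Testing constant combinations of logarithmic differentials against valuations is familiar from the work of Ax~\cite{Ax}, and Lemma~\ref{lem:indep} below extends to higher degree the independence of logarithmic one-forms found in Jouanolou~\cite{Jou}.

\section{Logarithmic forms and residues}

\subsection{Forms with constant coefficients}\label{sec:forms}

Varieties are irreducible and defined over $\CC$, and divisors are Cartier. Let $\X$ be a projective variety of dimension $n\ge1$, with effective ample divisors $\D_1,\ldots,\D_r$. We write $\D_J=\bigcap_{j\in J}\D_j$ and set
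\[
\Gamma=\Big\{a\in\ZZ^r\,\Big|\,\sum a_i\D_i\text{ is principal}\Big\},\qquad W=\Gamma\otimes\CC\subset\CC^r.
\]
Each $a\in\Gamma$ determines a rational function $u_a$ with divisor $\sum a_i\D_i$, up to a constant factor. It is convenient to retain only the following part of this structure.

\begin{definition}
A \defn{marked field} $(K,\Gamma)$ consists of a finitely generated field extension $K$ of $\CC$, a free abelian group $\Gamma$ of finite rank, and a homomorphism $\Gamma\to K^\times/\CC^\times$, written $a\mapsto u_a$.
\end{definition}

Given a marked field, put $W=\Gamma\otimes\CC$ and let $\Omega^\bullet_K$ be the algebra of differential forms of $K$ over $\CC$. The assignment $a\mapsto\dd u_a/u_a$ extends to a homomorphism of graded $\CC$-algebras
\[
\wedge^\bullet W\to\Omega^\bullet_K,\qquad\lambda\mapsto\omega_\lambda,
\]
whose image consists of closed forms. Exterior powers of subspaces of $W$ are taken over $\CC$, and those of subspaces of $\Omega^1_K$ over $K$. For a subspace $V\subset W$, we denote by $KV\subset\Omega^1_K$ the $K$-span of the forms $\omega_v$ with $v\in V$. We call $\omega_\lambda$ \defn{integrable} if it is a nonzero wedge product of elements of $\Omega^1_K$.

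\begin{example}\label{ex:proj}
For hypersurfaces $\D_i=\{f_i=0\}\subset\PP^n$ of degrees $d_i$, we have $u_a=\prod f_i^{a_i}$ and $W=\{a\in\CC^r\mid\sum d_ia_i=0\}$. The form $\omega_\lambda$ is given in homogeneous coordinates by~\eqref{eqn:form}. Note that $\dim W=r-1$, and that the coordinate projection $W\to\CC^J$ is surjective whenever $|J|<r$. \qed
\end{example}

\subsection{Reduction along a divisor}\label{sec:red}

Let $\nu$ be a divisorial valuation of $K$, that is, the order of vanishing along a prime Weil divisor $\E$ on a normal variety with function field $K$. Denote its valuation ring by $\cO$, its residue field by $K_\nu=\CC(\E)$, and a uniformizer by $t$. The homomorphism $a\mapsto\nu(u_a)$ extends to a linear form on $W$, which we also call $\nu$. Let $\Gamma_\nu\subset\Gamma$ and $W_\nu\subset W$ be the kernels. Restricting the functions $u_a$ with $a\in\Gamma_\nu$ to $\E$, we obtain a marked field $(K_\nu,\Gamma_\nu)$. We write $\omega^\nu_\lambda\in\Omega^\bullet_{K_\nu}$ for the form that it attaches to $\lambda\in\wedge^\bullet W_\nu$.

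Let $M\subset\Omega^1_K$ be the module of one-forms with at most a logarithmic pole along $\E$. It is free over $\cO$, with a basis $\dd t/t,\dd x_2,\ldots,\dd x_n$ given by local coordinates at a general point of $\E$. Its reduction $\overline M=M/tM$ sits in the residue sequence
\[
0\longrightarrow\Omega^1_{K_\nu}\longrightarrow\overline M\xrightarrow{\ \Res\ }K_\nu\longrightarrow0.
\]
For $w\in W$, the form $\omega_w$ lies in $M$ and has residue $\nu(w)$. If $w\in W_\nu$, its reduction is $\omega^\nu_w$.

Suppose that $e\in W$ satisfies $\nu(e)=1$, and let $\epsilon\in\overline M$ be the reduction of $\omega_e$. Every $\lambda\in\wedge^pW$ has a unique expression
\begin{equation}\label{eqn:split}
\lambda=e\wedge\lambda'+\lambda'',\qquad\lambda'\in\wedge^{p-1}W_\nu,\quad\lambda''\in\wedge^pW_\nu,
\end{equation}
in which $\lambda'$ is the contraction $\iota_\nu\lambda$. The reduction of $\omega_\lambda$ is then
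\begin{equation}\label{eqn:red}
\overline{\omega_\lambda}=\epsilon\wedge\omega^\nu_{\lambda'}+\omega^\nu_{\lambda''}\ \in\ \wedge^p\overline M=(\epsilon\wedge\Omega^{p-1}_{K_\nu})\oplus\Omega^p_{K_\nu}.
\end{equation}
The residue of $\omega_\lambda$ records only the first term. We shall need both.

Subspaces can be reduced as well. If $N\subset\Omega^1_K$ is a $K$-subspace, then $N\cap M$ is a direct summand of $M$, so its image $\overline N\subset\overline M$ has the same dimension as $N$.

\subsection{Depth and general position}

The following notion measures how often the reduction can be repeated without losing information about $W$.

\begin{definition}
Every marked field has \defn{depth at least $0$}. For $m\ge1$, a marked field $(K,\Gamma)$ has \defn{depth at least $m$} if the dual space $W^*$ is spanned by the divisorial valuations $\nu$ for which $(K_\nu,\Gamma_\nu)$ has depth at least $m-1$.
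\end{definition}

By induction, depth at least $m$ implies depth at least $m-1$. If $\Gamma=0$, the condition holds for every $m$.

\begin{lemma}\label{lem:indep}
Suppose that $(K,\Gamma)$ has depth at least $m$. Then $\lambda\mapsto\omega_\lambda$ is injective on $\wedge^pW$ for $p\le m$. In particular, if $V\subset W$ has dimension at most $m$, then $K\otimes_\CC\wedge^\bullet V\to\Omega^\bullet_K$ is injective.
\end{lemma}

\begin{proof}
We use induction on $p$, the case $p=0$ being clear. If $p\ge1$ and $\lambda\ne0$, the linear forms that contract $\lambda$ to zero form a proper subspace of $W^*$. Hence there is a valuation $\nu$ such that $\lambda'=\iota_\nu\lambda\ne0$ and $(K_\nu,\Gamma_\nu)$ has depth at least $m-1$. By induction $\omega^\nu_{\lambda'}\ne0$, so $\omega_\lambda\ne0$ by~\eqref{eqn:red}. Applying this to a generator of the top exterior power of $V$, we see that a basis of $V$ maps to $K$-linearly independent one-forms, which gives the last assertion.
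\end{proof}

\begin{lemma}\label{lem:depth}
In the setting of Section~\ref{sec:forms}, suppose that $\D_1,\ldots,\D_r$ are in general position up to order $m+1$. Then $(\CC(\X),\Gamma')$ has depth at least $m$ for every subgroup $\Gamma'\subset\Gamma$.
\end{lemma}

\begin{proof}
We use induction on $m$, and may assume $m\ge1$. Fix an index $j$. Since $\D_j$ is ample and $n\ge1$, it is nonempty. Let $\E$ be an irreducible component of its preimage in the normalization of $\X$, and put $\nu=\ord_\E$. Then $\E$ is a projective variety of dimension $n-1$, finite over $\D_j$. For $i\ne j$ we have $\dim(\D_i\cap\D_j)\le n-2$, so $\D_i$ does not contain the image of $\E$. Therefore
\[
\nu(u_a)=a_j\ord_\E(\D_j),
\]
a positive multiple of the $j$th coordinate. As $j$ varies, these linear forms span the dual of $\Gamma'\otimes\CC\subset\CC^r$.

It remains to show that $(\CC(\E),\Gamma'_\nu)$ has depth at least $m-1$. This is clear if $m=1$ or $\Gamma'_\nu=0$. Otherwise, a nonzero element of $\Gamma'_\nu$ has $a_j=0$ and at least two nonzero entries, since a nonzero multiple of an ample divisor on $\X$ is not principal. Thus $r\ge3$, and general position up to order three gives $n\ge2$. The divisors $\D_i$ with $i\ne j$ pull back to effective ample divisors on the positive-dimensional variety $\E$. For $a\in\Gamma'_\nu$, the restriction of $u_a$ to $\E$ has divisor $\sum_{i\ne j}a_i\D_i|_\E$. Finally, if $j\notin J$ and $|J|\le m$, then
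\[
\dim\bigcap_{i\in J}\D_i|_\E\le\dim\D_{J\cup\{j\}}\le(n-1)-|J|.
\]
So the inductive hypothesis applies on $\E$.
\end{proof}

Lemma~\ref{lem:indep} recovers $\lambda$ from iterated residues of $\omega_\lambda$. The next example shows why decomposability cannot be read off in the same way.

\begin{example}\label{ex:corners}
Let $p\ge3$ and $p+2\le n\le2p-1$. Take $2p+2$ general hyperplanes in $\PP^n$, and divide them into two groups $A$ and $B$ of size $p+1$. The elements of $W$ supported on $A$ form a $p$-dimensional subspace. Let $\lambda_A$ generate its top exterior power, and define $\lambda_B$ likewise. The sum $\lambda=\lambda_A+\lambda_B$ is not decomposable.

At a point $\D_J$ with $|J|=n$, the value of $\omega_\lambda$ as a section of $\Omega^p(\log\sum\D_i)$ is the image of $\lambda$ in $\wedge^p\CC^J$. One of $A$ and $B$ meets $J$ in fewer than $p$ elements, so the corresponding summand maps to zero. Hence $\omega_\lambda$ satisfies the Pl\"ucker relations at every zero-dimensional stratum. \qed
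\end{example}

\section{Logarithmic forms and distributions}\label{sec:main}

\subsection{A relative condition}

A distribution of codimension $c$ is determined by its conormal space at the generic point, a $K$-subspace $N\subset\Omega^1_K$ of dimension $c$. A $p$-form is killed by contraction with the distribution exactly when it lies in $\wedge^pN$. We set
\[
H(N)=\{w\in W\mid\omega_w\in N\}.
\]
If the depth is at least $c+1$, then $\dim H(N)\le c$ by Lemma~\ref{lem:indep}.

For subspaces $L\subset N$ of a vector space $U$, and $p\ge1$, define
\[
S^p(N,L)=\wedge^pN+U\wedge(\wedge^{p-1}L)\ \subset\ \wedge^pU.
\]
The ambient space $U$ will be clear from the context. Thus $S^1(N,L)=U$, while $S^p(N,0)=\wedge^pN$ for $p\ge2$. If $\phi$ is a linear form vanishing on $N$, then
\begin{equation}\label{eqn:contract}
\iota_\phi S^p(N,L)\subset\wedge^{p-1}L.
\end{equation}

\begin{lemma}\label{lem:special}
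Let $L\subset N\subset\Omega^1_K$, and let $\nu$ be a divisorial valuation. If $\omega_\lambda\in S^p(N,L)$, then $\overline{\omega_\lambda}\in S^p(\overline N,\overline L)\subset\wedge^p\overline M$.
\end{lemma}

\begin{proof}
Choose an $\cO$-basis of $M$ adapted to the direct summands $L\cap M\subset N\cap M$. The space $S^p(N,L)$ is spanned by the basis monomials that have all their factors in $N$, or at least $p-1$ factors in $L$. Since $\omega_\lambda\in\wedge^pM$, it is a combination of these monomials with coefficients in $\cO$. Now reduce modulo $t$.
\end{proof}

Information obtained on a divisor concerns $\overline N$ rather than $N$. The next lemma lets us return to $N$, provided only that we have a bound on dimensions.

\begin{lemma}\label{lem:return}
Suppose that $(K,\Gamma)$ has depth at least $m$. Let $V\subset H(N)$ be a subspace, and let $\lambda\in\wedge^pW$ satisfy $\omega_\lambda\in S^p(N,KV)$. If $\lambda\in S^p(P,V)$ for some subspace $V\subset P\subset W$ of dimension at most $m$, then $\lambda\in S^p(H(N),V)$.
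\end{lemma}

\begin{proof}
Choose such a subspace $P$ of minimal dimension. We show that $P\subset H(N)$. Write $\lambda=\mu+\mu'$ with $\mu\in\wedge^pP$ and $\mu'\in W\wedge(\wedge^{p-1}V)$. Then $\omega_\mu\in S^p(N,KV)$.

Let $\phi:\Omega^1_K\to K$ be a $K$-linear form vanishing on $N$. We can write
\[
\phi(\omega_w)=\sum_sg_s\,\phi_s(w)\qquad(w\in P),
\]
where the $g_s\in K$ are linearly independent over $\CC$ and $\phi_s\in P^*$. Each $\phi_s$ vanishes on $V$, because $V\subset H(N)$. By Lemma~\ref{lem:indep}, we may identify $K\otimes\wedge^\bullet P$ with its image in $\Omega^\bullet_K$. Then~\eqref{eqn:contract} gives
\[
\sum_sg_s\otimes\iota_{\phi_s}\mu=\iota_\phi\omega_\mu\in K\otimes\wedge^{p-1}V,
\]
so that $\iota_{\phi_s}\mu\in\wedge^{p-1}V$ for all $s$.

Suppose that some $\phi_s$ is nonzero, and choose $e\in P$ with $\phi_s(e)=1$. Then $\mu-e\wedge\iota_{\phi_s}\mu$ lies in $\wedge^p\ker\phi_s$. Hence $\lambda\in S^p(\ker\phi_s,V)$, contrary to the minimality of $P$. Thus $\phi(\omega_w)=0$ for all $w\in P$. As $\phi$ was arbitrary, $P\subset H(N)$.
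\end{proof}

\subsection{Induction on the codimension}

\begin{proposition}\label{prop:key}
Let $(K,\Gamma)$ have depth at least $c+2$. Let $N\subset\Omega^1_K$ have dimension $c$, let $V\subset H(N)$ be a subspace, and let $\lambda\in\wedge^pW$ with $1\le p\le c+2$. If $\omega_\lambda\in S^p(N,KV)$, then $\lambda\in S^p(H(N),V)$.
\end{proposition}

\begin{proof}
There is nothing to prove if $p=1$. If $p=c+2$, then $S^p(N,KV)=0$ because $\dim KV\le c$, so $\lambda=0$ by Lemma~\ref{lem:indep}. This settles the case $c=0$. We proceed by induction on $c$, and assume that $2\le p\le c+1$ and $\lambda\ne0$.

By Lemma~\ref{lem:return}, it suffices to find a subspace $P\supset V$ with $\dim P\le c$ and $\lambda\in S^p(P,V)$. We shall use a valuation $\nu$ for which $(K_\nu,\Gamma_\nu)$ has depth at least $c+1$; recall that such valuations span $W^*$. The inductive hypothesis then applies to subspaces of $\Omega^1_{K_\nu}$ of dimension $c-1$, in both of the degrees $p-1$ and $p$.

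\medskip\noindent\emph{Case 1: $V\ne0$.}
Choose $\nu$ to be nonzero on $V$, choose $e\in V$ with $\nu(e)=1$, and put $V'=V\cap W_\nu$. Decompose $\lambda$ as in~\eqref{eqn:split}. Since $\omega_e\in N$, we have
\[
\overline N=K_\nu\epsilon\oplus N',\qquad N'=\overline N\cap\Omega^1_{K_\nu},
\]
with $\dim N'=c-1$. The space $H'=H(N')\subset W_\nu$ contains $V'$ and has dimension at most $c-1$. The reduction of $KV$ contains $K_\nu\epsilon\oplus K_\nu V'$. By Lemma~\ref{lem:indep}, both spaces have dimension $\dim V$, so they are equal. Expanding the exterior powers, we find
\[
S^p(\overline N,\overline{KV})=\big(\epsilon\wedge S^{p-1}(N',K_\nu V')\big)\oplus S^p(N',K_\nu V'),
\]
where the ambient space on the right is $\Omega^1_{K_\nu}$. Lemma~\ref{lem:special} and~\eqref{eqn:red} therefore give
\[
\omega^\nu_{\lambda'}\in S^{p-1}(N',K_\nu V'),\qquad\omega^\nu_{\lambda''}\in S^p(N',K_\nu V').
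\]
By induction, $\lambda'\in S^{p-1}(H',V')$ and $\lambda''\in S^p(H',V')$ in $\wedge^\bullet W_\nu$. Since $V=\CC e\oplus V'$, it follows that $\lambda\in S^p(P,V)$ with $P=\CC e\oplus H'$.

\medskip\noindent\emph{Case 2: $V=0$.}
Here $\omega_\lambda\in\wedge^pN$. Choose $\nu$ with $\lambda'=\iota_\nu\lambda\ne0$, choose $e\in W$ with $\nu(e)=1$, and again use~\eqref{eqn:split}. By Lemma~\ref{lem:special} we have $\overline{\omega_\lambda}\in\wedge^p\overline N$, and by Lemma~\ref{lem:indep} we have $\omega^\nu_{\lambda'}\ne0$. Hence $\overline N$ is not contained in $\Omega^1_{K_\nu}$, and we can write
\[
\overline N=K_\nu(\epsilon+\beta)\oplus N',\qquad N'=\overline N\cap\Omega^1_{K_\nu},
\]
for some $\beta\in\Omega^1_{K_\nu}$. As before, $N'$ has dimension $c-1$ and $H'=H(N')$ has dimension at most $c-1$. Comparing with~\eqref{eqn:red}, we obtain
\begin{equation}\label{eqn:beta}
\omega^\nu_{\lambda'}\in\wedge^{p-1}N',\qquad\omega^\nu_{\lambda''}-\beta\wedge\omega^\nu_{\lambda'}\in\wedge^pN'.
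\end{equation}
The first relation implies that $\lambda'\in\wedge^{p-1}H'$. This is the definition of $H'$ if $p=2$, and is the inductive hypothesis for the zero subspace if $p>2$.

The second relation now shows that $\omega^\nu_{\lambda''}\in S^p(N',K_\nu H')$. We apply the inductive hypothesis again, this time with $H'$ in the role of $V$, and get
\[
\lambda''\in S^p(H',H')=W_\nu\wedge(\wedge^{p-1}H').
\]
Extend $\mu_1=\lambda'$ to a basis $\mu_1,\ldots,\mu_l$ of $\wedge^{p-1}H'$, and write $\lambda''=\sum_sw_s\wedge\mu_s$ with $w_s\in W_\nu$. Let $\phi$ be a $K_\nu$-linear form on $\Omega^1_{K_\nu}$ that vanishes on $N'$. Contracting it with the second relation in~\eqref{eqn:beta} gives
\[
\sum_{s=1}^l\phi(\omega^\nu_{w_s})\,\omega^\nu_{\mu_s}=\phi(\beta)\,\omega^\nu_{\mu_1}.
\]
The forms $\omega^\nu_{\mu_s}$ are linearly independent over $K_\nu$ by Lemma~\ref{lem:indep}. Thus $\phi(\omega^\nu_{w_s})=0$ for $s\ge2$. As $\phi$ was arbitrary, $w_s\in H'$ for $s\ge2$. Consequently
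\[
\lambda=(e+w_1)\wedge\lambda'+\sum_{s\ge2}w_s\wedge\mu_s
\]
lies in $\wedge^pP$, where $P=\CC(e+w_1)\oplus H'$ has dimension at most $c$.
\end{proof}

\subsection{Generation in degree one}

We now return to the geometric setting of Section~\ref{sec:forms}, with $K=\CC(\X)$.

\begin{theorem}\label{thm:main}
\thmmain
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:depth}, the depth is at least $c+2$, so $\dim H\le c$. The equivalence is tautological for $p\le1$. For $p\ge2$, the nontrivial implication is Proposition~\ref{prop:key} with $V=0$.
\end{proof}

Recall that the \defn{rank} of an element of $\wedge^pU$ is the dimension of the smallest subspace $U'\subset U$ such that it lies in $\wedge^pU'$.

\begin{corollary}
Suppose that the divisors are in general position up to order $n+1$, where $n=\dim\X$. If $\omega_\lambda$ is nonzero and has rank at most $n-2$ over $K$, then $\lambda$ and $\omega_\lambda$ have the same rank.
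\end{corollary}

\begin{proof}
The rank of $\omega_\lambda$ is at most that of $\lambda$. For the reverse inequality, apply Theorem~\ref{thm:main} to the smallest $N$ with $\omega_\lambda\in\wedge^pN$.
\end{proof}

To define the scheme of integrable forms, choose a $K$-basis of $\Omega^1_K$ and evaluate the Pl\"ucker quadrics on $\omega_\lambda$. The results are $K$-valued quadratic forms in $\lambda$. Their components with respect to a $\CC$-basis of $K$ cut out a closed subscheme of $\PP(\wedge^pW)$, independent of the choices. When $\lambda\mapsto\omega_\lambda$ is injective, its points are exactly the integrable forms, up to scale.

\begin{theorem}\label{thm:dec}
\thmdec
\end{theorem}

\begin{proof}
We have $\omega_\lambda\ne0$ by Lemmas~\ref{lem:indep} and~\ref{lem:depth}, so $\omega_\lambda$ is integrable whenever $\lambda$ is decomposable. Conversely, an integrable form $\omega_\lambda$ spans $\wedge^pN$ for a subspace $N$ of dimension $p$. Theorem~\ref{thm:main} with $c=p$ gives $\lambda\in\wedge^pH$ and $\dim H\le p$. Hence $\dim H=p$, the tensor $\lambda$ is decomposable, and $N=KH$.

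Thus the scheme of integrable forms contains the smooth variety $\Gr(p,W)$ and has the same points. It remains to compare tangent spaces. The affine tangent space at $\omega_\lambda$ to the scheme defined by the Pl\"ucker quadrics in $\Omega^p_K$ is $\Omega^1_K\wedge(\wedge^{p-1}N)=S^p(N,KH)$. So an affine tangent vector $\mu\in\wedge^pW$ at $\lambda$ satisfies $\omega_\mu\in S^p(N,KH)$. Proposition~\ref{prop:key} with $V=H$ gives $\mu\in W\wedge(\wedge^{p-1}H)$, which is the affine tangent space of $\Gr(p,W)$.
\end{proof}

\section{Foliations and applications}\label{sec:app}

\subsection{Normal crossings divisors}

In the absence of holomorphic forms, all logarithmic forms of degree less than $n$ have constant coefficients. For $\PP^n$, this is due to Cerveau--Lins Neto~\cite[Corollary 1]{CLN} and Gargiulo Acea~\cite{GA}. We give the short argument in the generality that we need.

\begin{lemma}\label{lem:all}
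Let $\X$ be a projective manifold of dimension $n$, and let $\D=\sum\D_i$ be a simple normal crossings divisor with ample components. Suppose that $1\le p\le n-1$ and that $\coH^0(\X,\Omega^j_\X)=0$ for $1\le j\le p$. Then $\lambda\mapsto\omega_\lambda$ is an isomorphism $\wedge^pW\cong\coH^0(\X,\Omega^p_\X(\log\D))$.
\end{lemma}

\begin{proof}
Since $\coH^1(\X,\cO_\X)=0$ by Hodge symmetry, $W$ is the kernel of the map $\CC^r\to\coH^2(\X;\CC)$ sending $a$ to $\sum a_i[\D_i]$. Let $\omega$ be a logarithmic $p$-form. For $|I|=p$, the stratum $\D_I$ is nonempty and connected by the Lefschetz hyperplane theorem. So the iterated residues $\Res_I\omega$ are constants $\lambda_I$, and they define a tensor $\lambda\in\wedge^p\CC^r$. If $\omega=\omega_\mu$, this tensor is $\mu$, which proves injectivity.

For $|J|=p-1$, the residue $\Res_J\omega$ is a logarithmic one-form on $\D_J$ (with $\D_\varnothing=\X$). Its residue divisor is cohomologically trivial, so $\sum_i\lambda_{Ji}[\D_i]$ restricts to zero in $\coH^2(\D_J;\CC)$. Since $\dim\D_J\ge2$, the Lefschetz theorem shows that this class is zero on $\X$. Thus all the vectors $(\lambda_{Ji})_i$ lie in $W$, which means that $\lambda\in\wedge^pW$.

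The difference $\omega-\omega_\lambda$ has no $p$-fold residues. If it were nonzero, there would be a maximal set $I$, possibly empty, with $\Res_I(\omega-\omega_\lambda)\ne0$. This residue would be a holomorphic form on $\D_I$ of degree $j=p-|I|$, where $1\le j<\dim\D_I$. But $\coH^0(\D_I,\Omega^j_{\D_I})\cong\coH^0(\X,\Omega^j_\X)=0$, again by the Lefschetz theorem.
\end{proof}

The components of $\D$ are in general position up to order $n+1$, so Theorem~\ref{thm:dec} yields the following statement. It applies in particular to all Fano manifolds, and to smooth complete intersections in projective space.

\begin{corollary}\label{cor:snc}
In the situation of Lemma~\ref{lem:all}, suppose that $p\le n-2$. Then every integrable form in $\coH^0(\X,\Omega^p_\X(\log\D))$ is a wedge product of $p$ global logarithmic one-forms.
\end{corollary}

\subsection{Logarithmic foliations on projective space}

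We recall the definitions from~\cite[Section 1]{CLN}. The set $\LF(d_1,\ldots,d_r;n-p,n)$ consists of the foliations on $\PP^n$ defined by an integrable form~\eqref{eqn:form}, where the $f_i$ have degrees $d_i$ and define the components of a simple normal crossings divisor, and all the coefficients $\lambda_{i_1\cdots i_p}$ are nonzero. The subset $\Ltd(d_1,\ldots,d_r;n-p,n)$ is obtained by requiring the form to be totally decomposable.

\begin{theorem}\label{thm:proj}
\thmproj
\end{theorem}

\begin{proof}
Assume the third condition. If $p\le n-2$, we apply Corollary~\ref{cor:snc}. If $p=1$, or if $\dim W=r-1\le p+1$, then every element of $\wedge^pW$ is decomposable and we apply Lemma~\ref{lem:all}. So the first condition holds for every $\D$ of the given degrees, and the second follows.

Now suppose that the third condition fails, so that $p=n-1\ge2$ and $\dim W\ge p+2$. Every nonzero $(n-1)$-form is decomposable at a general point, but a general $\lambda\in\wedge^pW$ is not decomposable. Hence the first condition fails, as was already observed in~\cite{CLN}.

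For the second condition, we must also exclude the possibility that the same foliation is defined by a totally decomposable form with different poles. By Example~\ref{ex:proj}, we can choose $\lambda$ so that it is not decomposable, all its coefficients are nonzero, and the $n$ coefficients $\lambda_I$ with $I\subset\{1,\ldots,n\}$ are linearly independent over $\QQ$. In local coordinates at a point of $\D_1\cap\cdots\cap\D_n$, with $\D_i=\{x_i=0\}$, the foliation of $\omega_\lambda$ is generated by a vector field
\[
v=\sum_{i=1}^nh_i(x)\,x_i\partial_{x_i},
\]
where the numbers $b_i=h_i(0)$ are these $n$ coefficients, up to sign.

We claim that every meromorphic first integral $g=F/G$ of $v$ is constant. Order the monomials by degree and then lexicographically. Suppose that $F\ne0$, and let $x^\alpha$ and $x^\gamma$ be the smallest monomials in the power series $F$ and $G$. Comparing the coefficients of $x^{\alpha+\gamma}$ in $v(F)G=Fv(G)$, we get $b\cdot\alpha=b\cdot\gamma$, and hence $\alpha=\gamma$. Choose $\kappa\in\CC$ such that $x^\gamma$ does not occur in $F-\kappa G$. The same argument, applied to the first integral $g-\kappa$, forces $F-\kappa G=0$. This proves the claim.

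Suppose that the foliation belongs to $\Ltd$, and is defined by the totally decomposable form $\omega'$. Then $\omega'=g\,\omega_\lambda$ for a rational function $g$. Both forms are closed, so $g$ is a first integral, and is therefore constant. Since all their coefficients are nonzero, each of the two forms has a pole along every one of its defining hypersurfaces. Hence the two collections of hypersurfaces coincide, and $\lambda$ is decomposable by Lemma~\ref{lem:all}. This is a contradiction.
\end{proof}

\subsection{Invariant hypersurfaces and Poisson structures}

A distribution of codimension $p$ and degree $d$ on $\PP^n$ is defined by a twisted form $\alpha\in\coH^0(\PP^n,\Omega^p(d+p+1))$ that is generically decomposable and has no zeros in codimension one. A reduced hypersurface $\D=\{f=0\}$ is \defn{invariant} if $f$ divides $\dd f\wedge\alpha$. Brunella and Mendes~\cite{BM} showed that an invariant normal crossings hypersurface has degree at most $d+p+1$. We can now describe the case of equality.

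\begin{corollary}
Suppose that a distribution of degree $d$ and codimension $1\le p\le n-2$ on $\PP^n$ has an invariant simple normal crossings hypersurface $\D$ of degree $d+p+1$. Then it is the intersection of $p$ codimension-one foliations defined by logarithmic one-forms with poles on $\D$.
\end{corollary}

\begin{proof}
By the assumption on the degree, $\alpha/f$ is a rational $p$-form on $\PP^n$. Invariance says that both this form and its derivative have at most simple poles along $\D$, so it is logarithmic. Apply Corollary~\ref{cor:snc}.
\end{proof}

Poisson Fano manifolds that are generically symplectic, with a simple normal crossings degeneracy divisor, were studied by Lima and Pereira~\cite{LP}. When the rank is smaller, our results determine the symplectic foliation.

\begin{corollary}
Let $\pi$ be a Poisson structure of generic rank $2k$ on a Fano manifold $\X$ of dimension $n$, with $0<2k<n$. Suppose that $\X$ has a simple normal crossings anticanonical divisor $\D=\D_1+\cdots+\D_r$ whose components are ample Poisson subvarieties. Then $r>n-2k$, and the general symplectic leaves are cut out by $n-2k$ logarithmic one-forms with poles on $\D$. Equivalently, there are $n-2k$ independent multivalued Casimir functions, each a product of complex powers of units on $\X\setminus\D$.
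\end{corollary}

\begin{proof}
If $x_i$ is a local coordinate defining $\D_i$, then $x_i$ divides $\{x_i,g\}$ for every local function $g$. Hence $\pi$ is a section of $\wedge^2\mathcal T_\X(-\log\D)$. Since $\D$ is anticanonical, $\Omega^n_\X(\log\D)$ has a nowhere vanishing section. Its contraction with $\pi^k$ is a nonzero logarithmic form of degree $p=n-2k$. At a general point, this form is decomposable, and its kernel is the tangent space of the symplectic leaf. As $1\le p\le n-2$, Corollary~\ref{cor:snc} writes it as $\omega_{w_1}\wedge\cdots\wedge\omega_{w_p}$. The functions $\exp\int\omega_{w_i}$ are the required Casimirs, and $p\le\dim W<r$.
\end{proof}

\subsection{Divisors in special position}

We end with two examples concerning the hypothesis of Theorem~\ref{thm:dec}. The first shows that the order $p+3$ is optimal.

\begin{example}\label{ex:sharp}
Let $p\ge2$ and $n\ge p+2$. Take $r\ge p+3$ general hyperplanes in $\PP^{p+1}$, and pull them back by a linear projection $\PP^n\dashrightarrow\PP^{p+1}$. The resulting hyperplanes are in general position up to order $p+2$. In particular, $\lambda\mapsto\omega_\lambda$ is injective on $\wedge^pW$. Every nonzero $\omega_\lambda$ is integrable, being the pullback of a $p$-form from a variety of dimension $p+1$. But $\dim W\ge p+2$, so a general $\lambda$ is not decomposable. \qed
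\end{example}

The second shows that, in special position, pullbacks of foliations by curves are not the only exceptions.

\begin{example}
Let $n\ge4$, and let $t,x_1,\ldots,x_{n-1}$ be affine coordinates on $\PP^n$. The two-form
\[
\omega=\sum_{j=1}^{n-1}\frac{\dd(t-j)}{t-j}\wedge\frac{\dd x_j}{x_j}=\dd t\wedge\eta,\qquad\eta=\sum_{j=1}^{n-1}\frac{1}{t-j}\frac{\dd x_j}{x_j},
\]
is integrable. Its poles lie on the hyperplanes $\{t=j\}$ and $\{x_j=0\}$ and the hyperplane at infinity. The one-forms $\omega_w$ for this arrangement have the shape $h(t)\,\dd t+\sum a_j\,\dd x_j/x_j$ with constant $a_j$. Such a form lies in the span of $\dd t$ and $\eta$ only if all the $a_j$ vanish. Hence $\omega$ is not a product of two of them.

If the foliation were a rational pullback from a threefold, a general point would lie on an algebraic curve tangent to it. We may take the point in the torus $\{x_1\cdots x_{n-1}\ne0\}$, with $t=t_0$ transcendental. The function $t$ is constant on the curve, and $\eta$ restricts to zero. Taking residues at any point of its smooth projective model gives $\sum_j\ord(x_j)/(t_0-j)=0$. The numbers $1/(t_0-j)$ are linearly independent over $\QQ$, so all these orders vanish. Then every $x_j$ is constant on the curve, which is impossible. \qed
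\end{example}

\end{document}
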